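\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prb}[1]{\mathbb{P}(#1)}
\newcommand{\mK}{\mathsf{K}}
\newcommand{\mR}{\mathsf{R}}

\title{\textbf{Prime factors of random alternating knots}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a knot drawn uniformly from all alternating knots with $n$ crossings. Its prime factors form a random multiset, governed by the number of prime alternating knots, for which no asymptotic formula is known. We prove that this counting sequence is subexponential, and in particular that the ratio of consecutive terms converges. It follows that the knot has a giant prime factor, and that the sum of the other factors converges in total variation to a Boltzmann distributed knot. The probability of being prime tends to a limit strictly between $0$ and $1$.
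\end{abstract}

\section{Introduction}

Knots have been tabulated by crossing number since the nineteenth century, but little is known about a typical entry of a large table. Exponential bounds on the number of knots go back to Ernst and Sumners~\cite{ES} and Welsh~\cite{Welsh}. Adams~\cite{Adams} asked whether the number of prime knots increases with the crossing number, and conjectured that almost all of them are hyperbolic. This conjecture was disproved by Belousov and Malyutin~\cite{BM}. We refer to Malyutin~\cite{Malyutin} for an account of such genericity questions.

For alternating knots and links, the flyping theorem of Menasco and Thistlethwaite~\cite{MT} turns enumeration into a problem on planar maps. Sundberg and Thistlethwaite~\cite{ST} determined the growth rate of prime alternating links, and Kunz-Jacques and Schaeffer~\cite{KJS} their asymptotic number. The restriction to one component is a global constraint that these methods do not capture. Schaeffer and Zinn-Justin~\cite{SZ} conjectured that the number of prime alternating knots is asymptotic to $C\mu^n n^{\gamma-3}$ with $\gamma=-(1+\sqrt{13})/6$. This is open, and the value of $\mu$ is unknown. The closest rigorous work that we know of is the pattern theorem of Chapman~\cite{Chapman}, which gives information on the exponential scale.

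Tables list prime knots only, and it is natural to ask what proportion of all alternating knots they contain. This cannot be decided on the exponential scale. An alternating knot is a multiset of prime ones, and for multisets the proportion of connected objects may tend to zero, have a positive limit, or oscillate, depending on finer properties of the counting sequence; see Bell, Bender, Cameron and Richmond~\cite{BBCR}. As far as we know, neither the convergence of this proportion nor that of the ratio of consecutive numbers of prime alternating knots has been established.

The present work proves both, and determines the limit law of the small prime factors. We follow the approach of Stufler~\cite{Stufler} to unlabelled Gibbs partitions. There, structures are counted together with a symmetry, the non-trivial cycles of the symmetry are shown to be light, and the fixpoints are left to produce a giant component. In applications such as~\cite{Cubic}, the subexponentiality that this requires comes from an asymptotic formula, which we do not have. We therefore use the separation of fixpoints from longer cycles a second time, inside the prime knots. We write a prime alternating knot as a skeleton with linearly many small tangles attached, each of two possible sizes. Under the Boltzmann distribution all non-trivial symmetries are negligible, and the identity contributes a binomial law, which smooths the counting sequence. A gluing inequality then controls its convolution.

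Several ingredients have classical models. Deriving a ratio limit from the exchange of two patterns is due to Kesten~\cite{Kesten}, see also Madras~\cite{Madras}, and deriving asymmetry from a pattern theorem to Richmond and Wormald~\cite{RW}. The gluing inequality is in the spirit of the counting of baby universes by Jain and Mathur~\cite{JM}. Lemmas~\ref{le:growth} and~\ref{le:pattern} are exponential-scale statements of the kind found in~\cite{Chapman}. We prove them in the form that we need and claim no novelty for them. We do not determine $\mu$ or the exponent $\gamma$, and our arguments do not apply to non-alternating knots.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} collects the facts on alternating knots, flypes and subexponential sequences that we use. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}
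\label{sec:prel}

\subsection{Notation}
Knots are oriented and considered up to isotopy, and $c(K)$ is the crossing number of $K$. We let $a_n$ denote the number of alternating knots with crossing number $n$, and $p_n$ the number of prime ones. The unknot is alternating but not prime. We set
\[
A(z)=\sum_{n\ge0}a_nz^n,\qquad P(z)=\sum_{n\ge3}p_nz^n.
\]
We let $q_n$ count prime alternating knots as in the tables, that is, up to reversal and mirror image. Thus $1\le q_n\le p_n\le4q_n$ for $n\ge3$. Limits are taken as $n\to\infty$, and $d_{\mathrm{TV}}$ denotes total variation distance.

\subsection{Alternating knots}
We use the following classical results.

\begin{lemma}
\label{le:classical}
\begin{enumerate}
\item Every knot is the connected sum of a unique multiset of prime knots~\cite{Schubert}.
\item A knot is alternating if and only if its prime factors are. A reduced alternating knot diagram represents a prime knot if and only if the diagram is prime. A prime alternating knot is hyperbolic unless it is a $(2,n)$ torus knot~\cite{Menasco}.
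\item A reduced alternating diagram has the minimal number of crossings. In particular, $c$ is additive on alternating knots~\cite{Kauffman,Murasugi,Thistlethwaite}.
\item We have $2\le\liminf q_n^{1/n}\le\limsup q_n^{1/n}\le(101+\sqrt{21001})/40<6.15$. The lower bound comes from two-bridge knots~\cite{ES} and the upper bound from prime alternating links~\cite{ST}.
\end{enumerate}
\end{lemma}

Hence alternating knots are multisets of prime alternating knots, and
\begin{equation}
\label{eq:multiset}
A(z)=\prod_{n\ge3}(1-z^n)^{-p_n}=\exp\Big(\sum_{i\ge1}\frac{P(z^i)}{i}\Big).
\end{equation}

\subsection{Shadows, tangles and flypes}
A \emph{shadow} is a $4$-regular, $4$-edge-connected graph on the sphere with at least three vertices, in which going straight ahead at every vertex traces all edges in a single closed curve. Its vertices are called \emph{crossings}. A shadow has four \emph{decorations}, given by a direction of the curve and one of the two alternating choices of over- and undercrossings. A decoration is determined by the direction and the sign of one crossing. The decorated shadows are precisely the reduced prime alternating knot diagrams.

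In a $4$-regular, $4$-edge-connected plane graph, a \emph{tangle} is a set $X$ of crossings joined to its complement $X^c$ by exactly four edges, called its \emph{ends}. Both $X$ and $X^c$ induce connected subgraphs, so $X$ lies in a disc whose boundary meets only the four ends. We identify $X$ with the contents of this disc. If $X$ is partitioned into non-empty sets $X_1,X_2$, then at least four edges leave each of them, and so
\begin{equation}
\label{eq:split}
\text{at least two edges join $X_1$ and $X_2$.}
\end{equation}

Contracting a tangle preserves $4$-edge-connectivity. So does replacing a crossing by a tangle $X$ of another such graph. Indeed, cuts have even size, and a cut with at most two edges would have to split $X$. By~\eqref{eq:split} it would have no edges outside $X$. One of its sides would then be a subset of $X$, which is left by at least four edges.

A tangle is \emph{diagonal} if it consists of two strands that join opposite ends. A single crossing is diagonal. Exchanging a diagonal tangle for another one preserves the number of closed curves. In a shadow, the complement of a diagonal tangle consists of two strands and is not diagonal.

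Suppose that the crossings of a shadow are partitioned into a tangle $T$, a crossing $v$ and a tangle $T'$. Then any two of these three sets are joined by two edges. The two edges from $v$ to $T$ are consecutive around $v$, since otherwise two cycles would cross exactly once. The \emph{flype} $(T,v,T')$ reflects $T$ so as to exchange its two ends towards $v$, removes the crossing $v$, and recreates it between the two edges from $T$ to $T'$. Crossings keep their names, and we say that the flype \emph{moves} $v$. Exchanging the roles of $T$ and $T'$ changes the result only by a reflection of the sphere. The sequence of crossings visited by the curve is unchanged, apart from the positions of the two visits to $v$.

An \emph{equivalence} is a finite sequence of flypes and homeomorphisms of the sphere, of either orientation. It induces a bijection of the crossings, and of the half-edges at each crossing that it never moves. It also transports decorations, with a reflection of the sphere interpreted as turning the diagram over. This preserves the signs of crossings.

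\begin{lemma}[Menasco and Thistlethwaite~\cite{MT}]
\label{le:flyping}
Two decorated shadows represent the same knot if and only if some equivalence transports one to the other.
\end{lemma}

Thus $q_n$ is the number of equivalence classes of shadows with $n$ crossings. We call these simply \emph{classes} of size $n$.

\subsection{The decomposition tree}
\label{sec:tree}
Colour the faces of a shadow like a checkerboard. The \emph{Tait graph} has the black faces as vertices and the crossings as edges. It is a $2$-connected plane graph that determines the shadow, and the other colouring yields its dual.

By a theorem of Tutte~\cite{Tutte}, this graph is obtained in a unique way by $2$-sums along a tree whose nodes are cycles, bonds (sets of parallel edges) and simple $3$-connected graphs, with no two cycles and no two bonds adjacent. Each crossing belongs to one node. Each edge of the tree splits the crossings into two complementary tangles with at least two crossings each. The tree, with the assignment of crossings to its nodes, depends only on the cycle matroid~\cite{CE}, and duality merely exchanges cycles and bonds.

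For a flype $(T,v,T')$, the three sets form two-terminal networks of the Tait graph, arranged in a cycle or in parallel. The flype rearranges them without changing the cycle matroid. Hence equivalences preserve the tree, and a crossing in a $3$-connected node is never moved.

The crossings in a common cycle or bond node form a \emph{twist class}. Each crossing in a $3$-connected node forms a twist class by itself.

\subsection{Subexponential sequences and multisets}

\begin{definition}
A power series $G(z)=\sum g_nz^n$ with non-negative coefficients and radius of convergence $\rho>0$ belongs to the class $\mathscr{S}$ if $G(\rho)<\infty$ and
\[
\frac{g_n}{g_{n+1}}\to\rho,\qquad \frac1{g_n}\sum_{i+j=n}g_ig_j\to2G(\rho).
\]
\end{definition}

The next statement is the case of multisets of~\cite[Thm.~3.1, Lem.~3.2]{Stufler}. The condition on the cycle index imposed there holds because $\rho<1$.

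\begin{lemma}
\label{le:gibbs}
Let $G\in\mathscr{S}$ count a family of objects of positive size, and let its radius of convergence be $\rho<1$. Let $H(z)=\sum h_nz^n=\exp(\sum_iG(z^i)/i)$ count multisets of these objects. Then $h_n\sim H(\rho)g_n$. Moreover, deleting a largest object from a uniform multiset of total size $n$ leaves a remainder that converges in total variation. The limit law assigns to a multiset of total size $m$ the probability $\rho^m/H(\rho)$.
\end{lemma}

\section{Random alternating knots}
\label{sec:main}

Let $\mK_n$ be drawn uniformly from the alternating knots with crossing number $n\ge3$. Delete one prime factor with maximal crossing number, chosen uniformly, and let $\mR_n$ be the connected sum of the other factors. We let $\rho$ denote the radius of convergence of $P(z)$ and set $\mu=1/\rho$. By Lemma~\ref{le:classical} we have $2\le\mu<6.15$.

\begin{theorem}
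\label{te:main}
We have $A(\rho)<\infty$ and $a_n\sim A(\rho)p_n$. Moreover,
\[
d_{\mathrm{TV}}(\mR_n,\mR)\to0,
\]
where $\mR$ is the random alternating knot with $\Prb{\mR=K}=\rho^{c(K)}/A(\rho)$.
\end{theorem}

In particular, $\mK_n$ has a prime factor containing all but a stochastically bounded number of its crossings. The work lies in the following enumerative result.

\begin{theorem}
\label{te:enum}
The series $P(z)$ belongs to $\mathscr{S}$. Furthermore,
\[
\frac{p_{n+1}}{p_n}\to\mu,\qquad p_n\sim4q_n,\qquad \sum_{n\ge3}np_n\rho^n<\infty.
\]
\end{theorem}

It follows that $q_{n+1}>q_n$ for all large $n$. For alternating knots with many crossings, this answers the question of Adams mentioned in the introduction. Theorem~\ref{te:main} also identifies the proportion of prime knots.

\begin{corollary}
\label{co:prime}
The probabilities that $\mK_n$ is prime and that $\mK_n$ is hyperbolic both converge to
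\[
\lambda=\prod_{K}\big(1-\mu^{-c(K)}\big),
\]
where $K$ ranges over the prime alternating knots. We have $0<\lambda<0.992$. The number of prime factors of $\mK_n$ converges in total variation to $1+\sum_KN_K$, where the $N_K$ are independent and $\Prb{N_K\ge m}=\mu^{-mc(K)}$ for $m\ge0$.
\end{corollary}

The answer does not depend on our convention about orientations.

\begin{corollary}
\label{co:tables}
The number of alternating knots with crossing number $n$, counted up to reversal and mirror image, is asymptotic to $a_n/4$. The proportion of prime knots among them converges to $\lambda$.
\end{corollary}

\section{Proofs}
\label{sec:proofs}

We begin with the observation that bounds all symmetry groups below.

\begin{lemma}
\label{le:order}
Let $g$ be an equivalence that never moves the crossing $r$, and let $h$ be a half-edge at $r$. Let $X$ and $Y$ be disjoint sets of crossings not containing $r$. Suppose that each of them is either a single crossing that $g$ never moves, or a set of at least two crossings that is a tangle at every stage of $g$. Then the curve started along $h$ reaches $X$ before $Y$ if and only if the curve started along $g(h)$ reaches $g(X)$ before $g(Y)$.
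\end{lemma}

\begin{proof}
It suffices to consider one flype, moving a crossing $v$. The sequence of visits to crossings other than $v$ is unchanged. This proves the claim unless $v\in X\cup Y$, say $v\in X$. Then $|X|\ge2$, and it is enough to show that each passage of the curve through $X$ visits a crossing other than $v$.

If not, two opposite edges at $v$ lead to $X^c$. By~\eqref{eq:split} the other two lead to $X\setminus\{v\}$, which is then a tangle. So $(X\setminus\{v\},v,X^c)$ is a flype, and the two edges from $v$ to $X^c$ are consecutive. This is a contradiction.
\end{proof}

Next we describe a configuration that flypes cannot disturb. Label the vertices of the octahedron by $1,\bar1,2,\bar2,3,\bar3$, with $i$ antipodal to $\bar i$. Going straight ahead yields three closed curves, of which $\gamma_i$ is the one avoiding $i$ and $\bar i$. An \emph{octahedral splitting} of a shadow is a partition of its crossings into six tangles, called \emph{parts}, whose contraction yields the octahedron.

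\begin{lemma}
\label{le:octa}
Consider an octahedral splitting of a shadow.
\begin{enumerate}
\item For every tangle $Y$, either $Y$ or $Y^c$ is contained in a part.
\item For every flype $(T,v,T')$, either $T\cup\{v\}$ or $T'\cup\{v\}$ is contained in a part. Thus, up to a reflection of the sphere, the flype takes place inside this part.
\item Any octahedral splitting that shares a part with the given one is equal to it.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, call a part \emph{split} if it meets both $Y$ and $Y^c$. By~\eqref{eq:split}, each split part contains at least two of the four ends of $Y$. So at most two parts are split.

If no part is split, the claim holds because any set of two or three vertices of the octahedron is left by at least six edges. If exactly one part is split, at most two ends of $Y$ lie outside it. The octahedron minus a vertex is $3$-edge-connected, so the other five parts lie on the same side of $Y$.

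Suppose that two parts $Q,Q'$ are split. Then all ends of $Y$ lie inside $Q$ or $Q'$. The other four parts induce a connected graph, so they lie on one side, say in $Y^c$. The set $Y\cap Q$ is then left by two edges inside $Q$ and at most one edge to $Q'$. This contradicts $4$-edge-connectivity.

If the second claim fails, the first shows that $T$ and $T'$ are each contained in a part. Then three parts cover all crossings, which is absurd.

For the third claim, let $Q_0$ be the common part and $Q\ne Q_0$ a part of the second splitting. The set $Q^c$ properly contains $Q_0$, so it is not contained in a part of the first splitting. Hence $Q$ is. Both splittings have six parts, so they agree.
\end{proof}

We now define two patterns. Let $W_0$ and $W_1$ be the tangles obtained by deleting a crossing from the shadows of the trefoil and the figure-eight knot. They have two and three crossings, and each consists of two strands and is not diagonal. For $i\in\{0,1\}$, construct a tangle $U_i$ from the octahedron as follows, with fixed placements:
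\begin{itemize}
\item replace the vertex $1$ by $W_i$;
\item replace the vertex $2$ by a twist of five crossings, which is diagonal;
\item delete the vertex $3$.
\end{itemize}
The first step merges $\gamma_2$ and $\gamma_3$, so $U_i$ is diagonal. It has $10+i$ crossings.

In a shadow with at least $17$ crossings, a \emph{site of type $i$} is a tangle $X$ homeomorphic to one obtained from $U_i$ by flypes inside its five parts. These parts and $X^c$ form an octahedral splitting, which is unique by Lemma~\ref{le:octa}. The parts corresponding to $1$ and $2$ are recognised by their sizes. Hence all parts, and the four ends of $X$, carry canonical labels. Whenever we replace a site by $U_0$ or $U_1$, we match these labels.

\begin{lemma}
\label{le:sites}
\begin{enumerate}
\item Distinct sites are disjoint.
\item Equivalences map sites to sites, preserving types and labels.
\item Let $g:D\to D'$ be an equivalence. Replace some sites of $D$, and their images in $D'$, by copies of $U_0$ or $U_1$, making the same choice for corresponding sites. Then $g$ induces an equivalence between the resulting shadows that maps the new sites to each other accordingly. The same holds if the sites are contracted to crossings and at least three crossings remain. In that case the new crossings are never moved.
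\item An equivalence $D\to D$ that fixes one site fixes every site, and transports each decoration to itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be sites. The five inner parts of $X$ have at most five crossings each, whereas $|Y|\ge10$ and $|Y^c|\ge6$. By Lemma~\ref{le:octa}, either $Y\subseteq X^c$ or $X\subseteq Y$. By symmetry, $X$ and $Y$ are disjoint or equal.

Consider a flype $(T,v,T')$. By Lemma~\ref{le:octa} there are two possibilities. Either it takes place inside an inner part of one site, up to a reflection of the sphere, or every site is contained in $T$ or in $T'$. This proves the second claim. For the third, omit the flypes inside the replaced sites and keep all other steps.

For the last claim, let $r$ be the crossing that forms the part $\bar3$ of the fixed site. It is never moved, by Lemma~\ref{le:octa}. The half-edges at $r$ lead to labelled parts, so they are fixed. By Lemma~\ref{le:order}, the order in which the curve first reaches the other sites is preserved. Hence each site is fixed. The direction of the curve at $r$ and the sign of $r$ are preserved too, and these determine the decoration.
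\end{proof}

Let $q_n^\bullet$ be the number of equivalence classes of pairs $(D,X)$, where $D$ is a shadow with $n\ge17$ crossings and $X$ is a site of type $0$.

\begin{lemma}
\label{le:glue}
For $k,\ell\ge3$ and $n\ge34$ we have
\begin{align}
q_kq_\ell&\le8(k+\ell+2)\,q_{k+\ell+2},\label{eq:glue1}\\
\sum_{k=17}^{n-17}q_k^\bullet q_{n-k}^\bullet&\le8n\,q_{n-16}.\label{eq:glue2}
\end{align}
\end{lemma}

\begin{proof}
Let $D_1,D_2$ be shadows with diagonal tangles $X_1,X_2$. Replace the vertex $1$ of the octahedron by $X_1^c$ and the vertex $2$ by $X_2^c$. Neither of these tangles is diagonal. So the first replacement merges $\gamma_2$ with $\gamma_3$, and the second merges the result with $\gamma_1$. We obtain a shadow with $m=|X_1^c|+|X_2^c|+4$ crossings, equipped with an octahedral splitting whose parts are labelled by the vertices of the octahedron.

For~\eqref{eq:glue1}, choose one representative of each class and let $X_i$ be any crossing of it. For~\eqref{eq:glue2}, choose one representative of each class of pairs, and attach the labelled ends of $X_i^c$ according to a fixed rule. In the two cases $m=k+\ell+2$ and $m=n-16$.

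Fix a representative $D$ of a class of size $m$. Whenever the construction produces a shadow in this class, choose an equivalence to $D$. By Lemma~\ref{le:octa}, it carries the labelled splitting to a labelled splitting of $D$ in which the part $3$ is a single crossing. There are at most $8m$ of these, since that crossing determines the splitting, and eight symmetries of the octahedron fix a given vertex.

The parts $1$ and $2$ of the splitting of $D$ differ from $X_1^c$ and $X_2^c$ only by flypes inside them and by homeomorphisms that respect the labels of the ends. Closing them up with a crossing, or with $U_0$, recovers the two classes we started from. So each class of size $m$ arises at most $8m$ times.
\end{proof}

\begin{lemma}
\label{le:growth}
We have $q_n=\mu^{n+o(n)}$.
\end{lemma}

\begin{proof}
Set $u_n=\log q_{n-2}\ge0$ for $n\ge5$. By~\eqref{eq:glue1},
\[
u_{k+\ell}\ge u_k+u_\ell-\log(8(k+\ell)).
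\]
Fix $m\ge5$. Write a large integer $n$ as a sum of $N=\lfloor n/m\rfloor$ terms, all equal to $m$ except for one in $[m,2m)$. Merge these terms in pairs, in $\lceil\log_2N\rceil$ rounds. Round $i$ has at most $N2^{-i}+1$ merges, each producing a term of size at most $2^{i+1}m$. Therefore
\[
u_n\ge(N-1)u_m-O(N\log m)-O(\log^2n),
\]
with absolute implied constants. This gives $\liminf u_n/n\ge u_m/m-O(m^{-1}\log m)$ for every $m$. Hence $u_n/n$ converges, and the limit is $\log\mu$ because $q_n\le p_n\le4q_n$.
\end{proof}

\begin{lemma}
\label{le:pattern}
There are $\epsilon,\kappa>0$ such that the number of classes of size $n$ with fewer than $\epsilon n$ sites is $O(\mu^ne^{-\kappa n})$.
\end{lemma}

\begin{proof}
We first discard the classes with few twist classes. In a cycle or bond node of the decomposition tree, exchanging a crossing with a neighbouring network is a flype. So every class has a representative in whose Tait graph each twist class is a path with inner vertices of degree two, or a bundle of consecutive parallel edges.

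If there are $t$ twist classes, this graph is described by a planar map with $t$ edges, together with a multiplicity and a choice of path or bundle for each edge. There are at most $12^t$ planar maps with $t$ edges~\cite{TutteMaps}. Hence at most $24^t\binom nt$ classes of size $n$ have $t$ twist classes. Choose $\alpha>0$ so small that the sum over $t\le\alpha n$ is $O((3/2)^n)$. As $\mu\ge2$, these classes may be ignored.

Next, let $D$ be a shadow with $n$ crossings, and $R$ a set of crossings from distinct twist classes. We claim that for each non-empty $S\subseteq R$,
\begin{equation}
\label{eq:rigid}
\begin{gathered}
\text{at most $4n$ subsets of $R$ are images of $S$ under}\\
\text{equivalences $D\to D$ that never move a crossing of $S$.}
\end{gathered}
\end{equation}
Fix $r\in S$ and a half-edge $h$ at $r$. There are at most $4n$ possible images of $h$. So it suffices to show that an equivalence $g:D\to D$ that never moves $r$ and fixes $h$ preserves each twist class.

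Root the decomposition tree at the node containing $r$. This node is fixed by $g$. Suppose that $g$ fixes a node $x$. For each child of $x$, consider the set of crossings in its subtree. If $x$ is $3$-connected, consider in addition each crossing of $x$ other than $r$. These sets are disjoint and are permuted by $g$. By Section~\ref{sec:tree}, Lemma~\ref{le:order} applies to any two of them, so each is fixed. By induction, $g$ fixes all nodes and all crossings in $3$-connected nodes. This proves~\eqref{eq:rigid}.

Now let $0<\epsilon<\alpha$ and $j=\lceil\epsilon n\rceil$. Let $b_n$ count the classes of size $n$ with more than $\alpha n$ twist classes and fewer than $\epsilon n$ sites. For each of them fix a representative $D$ and a set $R$ of $\lceil\alpha n\rceil$ crossings from distinct twist classes. For $S\subseteq R$ with $|S|=j$, replace each crossing in $S$ by $U_0$. This yields a shadow $D_S$ with $n+9j$ crossings. Any of its sites that was not inserted is disjoint from the inserted ones, and so is a site of $D$. Thus $D_S$ has at most $2j$ sites.

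Map $D_S$ by an equivalence to a fixed representative of its class, and record the image of the set of inserted sites. This leaves at most $4^jq_{n+9j}$ possible records. If $(D,S)$ and $(D',S')$ have the same record, then contracting the inserted sites gives an equivalence $D\to D'$ by Lemma~\ref{le:sites}. It maps $S$ to $S'$ and never moves a crossing of $S$. Hence $D=D'$, and~\eqref{eq:rigid} yields
\[
b_n\binom{\lceil\alpha n\rceil}{j}\le4n\,4^jq_{n+9j}.
\]
The binomial coefficient is at least $(\alpha n/j)^j$. By Lemma~\ref{le:growth},
\[
b_n\le\mu^{n+o(n)}\big(4\mu^9\epsilon/\alpha\big)^{\epsilon n}.
\]
Any $\epsilon<\alpha/(4\mu^9)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:enum}]
A \emph{skeleton} is a class with at least two sites, all of type $0$. Fix a representative of each skeleton $s$. Let $|s|$ be its size and $M_s$ its number of sites, and let $\Gamma_s$ be the group of permutations of its sites induced by self-equivalences. By Lemma~\ref{le:sites}, no element of $\Gamma_s$ other than the identity has a fixpoint. In particular, $|\Gamma_s|\le M_s$.

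For a set $\chi$ of sites of $s$, let $s^\chi$ be obtained by replacing these sites by $U_1$. It has size $|s|+|\chi|$. Its sites correspond to those of $s$, because sites are disjoint. By Lemma~\ref{le:sites}, each class with at least two sites has the form $s^\chi$ for a unique skeleton $s$ and a unique $\Gamma_s$-orbit of sets $\chi$. The self-equivalences of $s^\chi$ induce precisely the stabiliser of $\chi$. We call the class \emph{symmetric} if this stabiliser is non-trivial.

Counting sets together with a symmetry shows that the classes over $s$ have generating function
\begin{equation}
\label{eq:cycle}
\frac{z^{|s|}}{|\Gamma_s|}\sum_{\sigma\in\Gamma_s}\ \prod_{\tau}\big(1+z^{|\tau|}\big),
\end{equation}
where $\tau$ ranges over the cycles of $\sigma$. We evaluate this at $z=\rho$. The identity contributes
\[
w_s=\frac{\rho^{|s|}(1+\rho)^{M_s}}{|\Gamma_s|}.
\]
If $B_s$ is binomially distributed with parameters $M_s$ and $\rho/(1+\rho)$, then the share of this contribution coming from size $m$ is $w_s\Prb{|s|+B_s=m}$. In it, the class of $s^\chi$ is counted with weight $\rho^m$ divided by the order of the stabiliser of $\chi$.

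For any other $\sigma$, all cycles have length at least two, so the product in~\eqref{eq:cycle} is at most $(1+\rho^2)^{M_s/2}$. Hence the sum of $\rho^{\mathrm{size}}$ over the symmetric classes over $s$ is at most
\begin{equation}
\label{eq:symmetric}
\rho^{|s|}M_s(1+\rho^2)^{M_s/2}\le w_sM_s^2\theta^{M_s},\qquad \theta=\frac{\sqrt{1+\rho^2}}{1+\rho}<1.
\end{equation}

Let $\mathcal{S}_n$ be the set of skeletons with $|s|\le n+1$ and $M_s\ge\epsilon n$, where $\epsilon$ is given by Lemma~\ref{le:pattern}. All classes over these skeletons have size at most $2n+2$. By Lemma~\ref{le:growth},
\begin{equation}
\label{eq:total}
\sum_{s\in\mathcal{S}_n}w_s\le\sum_{m\le2n+2}q_m\rho^m=e^{o(n)}.
\end{equation}
Combining Lemma~\ref{le:pattern}, \eqref{eq:symmetric} and~\eqref{eq:total}, we find $\kappa'>0$ such that
\begin{equation}
\label{eq:mixture}
q_m\rho^m=\sum_{s\in\mathcal{S}_n}w_s\Prb{|s|+B_s=m}+O(e^{-\kappa'n}),\qquad m\in\{n,n+1\}.
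\end{equation}
The left-hand side is $e^{o(n)}$, so exponentially small errors are negligible in comparison.

Fix a small $\delta>0$ and write $i=n-|s|$. By the Chernoff bound and~\eqref{eq:total}, the skeletons with
\[
\Big|\frac{i}{M_s}-\frac{\rho}{1+\rho}\Big|>\delta
\]
contribute an exponentially small amount to~\eqref{eq:mixture}, for both values of $m$. For all other skeletons in $\mathcal{S}_n$ we have, uniformly,
\[
\frac{\Prb{B_s=i+1}}{\Prb{B_s=i}}=\rho\,\frac{M_s-i}{i+1}=1+O(\delta)+o(1).
\]
As $\delta$ is arbitrary, it follows that
\begin{equation}
\label{eq:ratio}
q_{n+1}/q_n\to\mu.
\end{equation}

The same estimates describe a typical class. Since $\rho/(1+\rho)\le1/3$, the probability $\Prb{B_s>M_s/2}$ is exponentially small in $n$, uniformly over $\mathcal{S}_n$. Thus all but $o(q_n)$ classes of size $n$ are non-symmetric and have at least $\epsilon n/2$ sites of type $0$. For such a class, every self-equivalence fixes all sites. By Lemmas~\ref{le:sites} and~\ref{le:flyping}, its four decorations represent four different knots. Hence $p_n\sim4q_n$, and so $p_{n+1}/p_n\to\mu$. Its sites are also pairwise inequivalent, so there is an $n_0\ge17$ with
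\[
q_n^\bullet\ge\epsilon nq_n/3,\qquad n\ge n_0.
\]

Inserting this into~\eqref{eq:glue2} and using~\eqref{eq:ratio}, we obtain
\[
\sum_{k=n_0}^{n-n_0}k(n-k)q_kq_{n-k}=O(nq_n).
\]
For each fixed $k$ we have $p_{n-k}/p_n\to\rho^k$. This controls the terms with $k<n_0$, so there is a constant $C$ with
\begin{equation}
\label{eq:moment}
\sum_{k\le n/2}k\,p_k\,\frac{p_{n-k}}{p_n}\le C,\qquad n\ge3.
\end{equation}
Fatou's lemma yields $\sum_kkp_k\rho^k\le C$. In particular $P(\rho)<\infty$. Moreover, for each fixed $L$ and $n>2L$, Inequality~\eqref{eq:moment} gives
\[
0\le\frac1{p_n}\sum_{i+j=n}p_ip_j-2\sum_{k\le L}p_k\frac{p_{n-k}}{p_n}\le\frac{2C}{L}.
\]
Letting first $n$ and then $L$ tend to infinity, we see that $p_n^{-1}\sum_{i+j=n}p_ip_j\to2P(\rho)$. Thus $P\in\mathscr{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
By Lemma~\ref{le:classical}, the prime factors of $\mK_n$ form a uniform multiset of prime alternating knots with total crossing number $n$. We have $P(\rho)<\infty$ and $\rho\le1/2$, so~\eqref{eq:multiset} shows that $A(\rho)<\infty$. By Theorem~\ref{te:enum}, Lemma~\ref{le:gibbs} applies with $G=P$ and $H=A$. It yields both remaining assertions.
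\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:prime}]
The knot $\mK_n$ is prime if and only if $\mR_n$ is the unknot. The probability of this event tends to $1/A(\rho)=\lambda>0$. Composite knots are not hyperbolic, and at most two prime alternating knots with crossing number $n$ fail to be hyperbolic. So the probability of being hyperbolic has the same limit. The two trefoils give $\lambda\le(1-6.15^{-3})^2<0.992$. Finally, the product formula in~\eqref{eq:multiset} shows that the multiplicities of the prime factors of $\mR$ are distributed as the family $(N_K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:tables}]
Given $\mR_n$ with $c(\mR_n)<n/2$, the largest prime factor of $\mK_n$ is unique. It is uniformly distributed among the prime alternating knots with crossing number $n-c(\mR_n)$. We know that $c(\mR_n)$ is stochastically bounded and that $p_m\sim4q_m$. So, with probability tending to $1$, this factor has four distinct images under reversal and mirror image. By unique factorisation, the same is then true of $\mK_n$. The number of orbits is therefore asymptotic to $a_n/4$, and the proportion of prime ones is asymptotic to $4q_n/a_n\sim p_n/a_n\to\lambda$.
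\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
C.~C. Adams, \emph{The Knot Book}, W.~H. Freeman, New York, 1994.

\bibitem{BBCR}
J.~P. Bell, E.~A. Bender, P.~J. Cameron, and L.~B. Richmond, \emph{Asymptotics for the probability of connectedness and the distribution of number of components}, Electron. J. Combin., 7 (2000), Research Paper 33.

\bibitem{BM}
Y.~Belousov and A.~Malyutin, \emph{Hyperbolic knots are not generic}, preprint, 2019.

\bibitem{Chapman}
H.~Chapman, \emph{On the structure and scarcity of alternating knots}, preprint, 2018.

\bibitem{CE}
W.~H. Cunningham and J.~Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math., 32 (1980), pp.~734--765.

\bibitem{ES}
C.~Ernst and D.~W. Sumners, \emph{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc., 102 (1987), pp.~303--315.

\bibitem{JM}
S.~Jain and S.~D. Mathur, \emph{World-sheet geometry and baby universes in 2D quantum gravity}, Phys. Lett. B, 286 (1992), pp.~239--246.

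\bibitem{Kauffman}
L.~H. Kauffman, \emph{State models and the Jones polynomial}, Topology, 26 (1987), pp.~395--407.

\bibitem{Kesten}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys., 4 (1963), pp.~960--969.

\bibitem{KJS}
S.~Kunz-Jacques and G.~Schaeffer, \emph{The asymptotic number of prime alternating links}, in Proceedings of FPSAC, 2001.

\bibitem{Madras}
N.~Madras, \emph{A pattern theorem for lattice clusters}, Ann. Comb., 3 (1999), pp.~357--384.

\bibitem{Malyutin}
A.~V. Malyutin, \emph{On the question of genericity of hyperbolic knots}, Int. Math. Res. Not. IMRN, (2020), pp.~7792--7828.

\bibitem{Menasco}
W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology, 23 (1984), pp.~37--44.

\bibitem{MT}
W.~Menasco and M.~Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math., 138 (1993), pp.~113--171.

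\bibitem{Murasugi}
K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory}, Topology, 26 (1987), pp.~187--194.

\bibitem{RW}
L.~B. Richmond and N.~C. Wormald, \emph{Almost all maps are asymmetric}, J. Combin. Theory Ser. B, 63 (1995), pp.~1--7.

\bibitem{SZ}
G.~Schaeffer and P.~Zinn-Justin, \emph{On the asymptotic number of plane curves and alternating knots}, Experiment. Math., 13 (2004), pp.~483--493.

\bibitem{Schubert}
H.~Schubert, \emph{Die eindeutige Zerlegbarkeit eines Knotens in Primknoten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl., (1949), pp.~57--104.

\bibitem{Stufler}
B.~Stufler, \emph{Unlabelled Gibbs partitions}, arXiv preprint, October 2016.

\bibitem{Cubic}
B.~Stufler, \emph{Asymptotic enumeration of unlabelled cubic planar graphs}, arXiv:2606.17992, 2026.

\bibitem{ST}
C.~Sundberg and M.~Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math., 182 (1998), pp.~329--358.

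\bibitem{Thistlethwaite}
M.~B. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology, 26 (1987), pp.~297--309.

\bibitem{TutteMaps}
W.~T. Tutte, \emph{A census of planar maps}, Canad. J. Math., 15 (1963), pp.~249--271.

\bibitem{Tutte}
W.~T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, Toronto, 1966.

\bibitem{Welsh}
D.~J.~A. Welsh, \emph{On the number of knots and links}, in Sets, Graphs and Numbers (Budapest, 1991), North-Holland, Amsterdam, 1992, pp.~713--718.

\end{thebibliography}

\end{document}
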